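\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Qbar}{\overline{\mathbf{Q}}}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Weierstrass points in strata of differentials]{Weierstrass points on general curves in strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stratum of $k$-differentials is the locus of pointed curves $(C,p_1,\ldots,p_n)$ of genus $g\geq 2$ on which $\sum m_ip_i\sim kK_C$. For $k=n=1$, Bullock found the Weierstrass gaps at the marked point of a general member of each component. We find the gaps at every point, marked or not, of a general curve in every component of every stratum, holomorphic or meromorphic. On a very general such curve we also compute the cohomology and ramification of all line bundles which are rational combinations of the marked points.
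\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All curves are smooth, projective and defined over $\C$ unless we say otherwise. We write $K$ for the canonical class and use additive notation for line bundles.

\begin{defn}
Let $g\geq 2$ and $k\geq 1$, and let $\mu=(m_1,\ldots,m_n)$ consist of nonzero integers with sum $k(2g-2)$. The \emph{stratum} $\GG^k(\mu)\subseteq\MM_{g,n}$ is the locus of $(C,p_1,\ldots,p_n)$ for which $M=\sum m_ip_i$ is the divisor of a meromorphic $k$-differential $\omega$.
\end{defn}

Thus $\GG^1(2g-2)$ is the locus of subcanonical points studied in \cite{Bul}. We call the points $p_i$, and any divisor supported on them, \emph{marked}.

Let $Z$ be an irreducible component of $\GG^k(\mu)$. If $\omega$ is an $e$th power along $Z$, then $Z$ is also a component of $\GG^{k/e}(\mu/e)$. We therefore lose nothing by assuming, as we always will, that $Z$ is \emph{primitive}: at a general point, $\omega$ is not a power of a differential of lower order.

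\subsection{Main results}
We say that $Z$ is \emph{holomorphic abelian} if $k=1$ and all $m_i>0$. It is \emph{hyperelliptic} if its curves are hyperelliptic and $M$ is invariant under the hyperelliptic involution. Two kinds of non-hyperelliptic components play a special role.

\begin{defn}
A non-hyperelliptic component $Z$ is \emph{even} if it is holomorphic abelian and $M=2A$ with $h^0(A)$ even. It is \emph{exceptional} if $g\geq 3$ and the divisor of zeros of $\omega$ is $(k+1)A$, where $\deg A=g$ and $h^0(A)\geq 2$ throughout $Z$.
\end{defn}

In the exceptional case let $Q$ be the divisor of poles of $\omega$. By Riemann--Roch there is an effective divisor $G\sim K-A$, of degree $g-2$. From $M=(k+1)A-Q$ we get
\begin{equation}\label{exc}
A\sim kG+Q,\qquad K\sim (k+1)G+Q,\qquad \deg Q=g-k(g-2).
\end{equation}
Hence either $k=1$ and $\deg Q=2$, or $(k,g)$ is $(2,3)$, $(2,4)$ or $(3,3)$. These components are listed in Section \ref{examples}. None of them is holomorphic abelian.

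The gaps at all points of a hyperelliptic curve are classical. Our main theorem treats every other component.

\begin{thm}\label{main}
Let $(C,p_1,\ldots,p_n)$ be a general point of a non-hyperelliptic component $Z$.
\begin{enumerate}
\item If $Z$ is holomorphic abelian, the Weierstrass gaps at $p_i$ are
\[\{1,2,\ldots,g-1,\max(g,m_i+1)\},\]
unless $Z$ is even and $n=1$, when they are $\{1,\ldots,g-2,g,2g-1\}$.
\item Otherwise the gaps at $p_i$ are $\{1,\ldots,g\}$, unless $Z$ is exceptional and $p_i$ is the only zero of $\omega$, when they are $\{1,\ldots,g-1,g+1\}$.
\item Every unmarked Weierstrass point of $C$ has gaps $\{1,\ldots,g-1,g+1\}$, with one exception: if $Z$ is exceptional and $k=g=3$, the point $G$ has gaps $\{1,2,5\}$.
\end{enumerate}
\end{thm}

Bullock's theorem is the case $n=1$ of (1). Part (3) adds to it even in that case. It shows that a general non-hyperelliptic curve with an odd subcanonical point has exactly $g^3-2g+1$ further Weierstrass points, and one with an even subcanonical point has exactly $g^3-2g$.

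We deduce Theorem \ref{main} from two stronger statements. Call a line bundle $L$ \emph{tautological} if $NL$ is linearly equivalent to a marked divisor for some $N\geq 1$. This includes the bundles $jK+\sum a_ip_i$ for all integers $j,a_i$, and all their roots. Call $L$ \emph{special} if $h^0(L)$ and $h^1(L)$ are both nonzero. Together with Riemann--Roch, the next theorem gives $h^0$ of every tautological bundle.

\begin{thm}\label{special}
At a very general point of a non-hyperelliptic component $Z$, a tautological line bundle $L$ is special if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $L$ or $K-L$ is the class of an effective marked divisor of degree at most $g-1$;
\item[(b)] $L$ is an odd theta characteristic;
\item[(c)] $Z$ is exceptional and $L\sim iG+Q'$, with $1\leq i\leq k$ and $0\leq Q'\leq Q$.
\end{enumerate}
In these cases $\min(h^0(L),h^1(L))=1$, except that $h^0(A)=h^1(A)=2$ when $Z$ is even.
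\end{thm}

In particular we obtain the Weierstrass semigroup of the whole $n$-tuple of marked points (Corollary \ref{semigroup}). The hyperelliptic counterpart is Proposition \ref{hyp}. These results determine the vanishing orders of a tautological bundle at any point $q$ for which $\OO_C(q)$ is tautological. At the remaining points we have the following.

\begin{thm}\label{simple}
Take a very general point of any component $Z$. Let $L$ be tautological, and let $q\in C$ be a point for which $\OO_C(q)$ is not tautological. Then $|L|$ has ramification weight at most one at $q$.
\end{thm}

\subsection{Weierstrass points}
If the sections of $L$ vanish at $q$ to the orders $a_0<\cdots<a_r$, the \emph{ramification weight} of $|L|$ at $q$ is $\sum(a_j-j)$. A positive integer $j$ is a \emph{gap} at $q$ if $h^0(jq)=h^0((j-1)q)$. The gaps are the numbers $a_j+1$ for $L=K$. The \emph{Weierstrass points} are the points of positive weight for $|K|$, and their weights add up to $g^3-g$. Weight one corresponds to the gaps $\{1,\ldots,g-1,g+1\}$. See \cite[Chapter I]{ACGH} for these facts and for special divisors on hyperelliptic curves.

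\subsection{Previous results}
Components of strata were classified by Kontsevich and Zorich \cite{KZ} in the holomorphic abelian case and by Boissy \cite{Boi} for meromorphic $1$-forms. After work of Lanneau and of Chen and Gendron, the classification for all $k$ was completed by Apisa and Aygun \cite{AA}. The number $h^0(A)$ was used by Chen and M\"oller \cite{CM} to distinguish the sporadic components for $k=2$, and in \cite{AA} for $k=3$.

Bullock \cite[Theorem 2.1]{Bul} found the general gaps in $\GG^1(2g-2)$ using limit linear series. For other strata with $k=1$, Chen \cite[Section 6]{Che} used degenerations to decide in many cases whether a marked point is a Weierstrass point. Parts (1) and (2) of Theorem \ref{main} overlap with his results. Theorem 1.5 in the arXiv version of \cite{Che} states that a zero of a general meromorphic $1$-form in a non-hyperelliptic component is not a Weierstrass point. The exception in (2) has to be added to that statement: on the odd component of $\GG^1(2g,-2)$ the theta characteristic $gp_1-p_2$ has a section, so $h^0(gp_1)\geq 2$. In related directions, Bastianelli and Pirola \cite{BP} studied special loci of subcanonical points, and Bud \cite{Bud} studied one-pointed Brill--Noether loci on general curves in strata with $k\leq 2$.

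Our proof uses neither degenerations nor the classification of components. The only fact about strata that it quotes is that holomorphic abelian components have dimension $2g-2+n$ (see \cite{KZ}). Two of its ingredients adapt known techniques. Lemma \ref{conormal} is a first-order computation of the kind made for strata in \cite{Pol,Sch} and for Weierstrass loci in \cite{Dia}. Lemma \ref{plane} is a variant of the bound of Arbarello--Cornalba and Zariski on families of plane curves \cite{AC,Zar}. The main idea is to apply the second to a differential identity produced by the first.

\section{Rational functions on a general curve}\label{functions}

The component $Z$ is defined over $\Qbar$. We call a point of $Z$ \emph{very general} if it lies on no proper closed subvariety defined over $\Qbar$. In this section and the next we fix such a point $(C,p_1,\ldots,p_n)$, and put $P=\sum p_i$. It is a smooth point of $Z$, which we regard as a reduced substack of $\MM_{g,n}$. A closed condition defined over $\Qbar$ which holds there holds on all of $Z$. If $Y$ is the closure of the image of $Z$ in $\MM_g$, then $C$ lies on no subvariety of $\MM_g$ defined over $\Qbar$ of dimension less than $\dim Y$.

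Any finite collection of nonzero rational functions and differentials on $C$ can be \emph{spread out}, as follows. Choose a finitely generated $\Qbar$-subalgebra of $\C$ over which the pointed curve, these objects, and their zeros and poles are defined. Localizing it and extending scalars to $\C$, we get a family over a smooth irreducible variety $T$, whose fiber over a point $0\in T$ is the given data. The zeros and poles form disjoint sections and have constant orders, and any finitely many identities between the objects persist. The map $T\to Z$ is dominant because our point is very general, and it is smooth after a further localization.

For a nonconstant rational function $f$, let $S(f)$ be the reduced divisor of its \emph{unmarked} zeros and poles. Our goal in this section is to classify the functions $f$ for which some holomorphic $1$-form vanishes on $S(f)$.

\subsection{The conormal space}
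For a nonzero holomorphic $1$-form $\alpha$, put
\begin{equation}\label{nabla}
\nabla\alpha=\frac1k\,\alpha\,\frac{dy}{y},\qquad\text{where } y=\frac{\alpha^k}{\omega}.
\end{equation}
If locally $\omega=w\,dz^k$ and $\alpha=a\,dz$, then
\[\nabla\alpha=\Big(a'-\frac{aw'}{kw}\Big)dz^2.\]
So $\nabla$ is a linear map $H^0(K)\to H^0(2K+P)$, and the target is the cotangent space of $\MM_{g,n}$. By primitivity, $\omega$ is the $k$th power of a holomorphic $1$-form only if $Z$ is holomorphic abelian. In that case $\ker\nabla=\C\omega$, and otherwise $\nabla$ is injective.

\begin{lem}\label{conormal}
The conormal space of $Z$ in $\MM_{g,n}$ is $\nabla H^0(K)$. It contains $\gamma\,df/f$ whenever $f$ is a nonconstant rational function and $\gamma\in H^0(K-S(f))$.
\end{lem}

\begin{proof}
Note first that $\gamma\,df/f\in H^0(2K+P)$. Spread out $\omega$ and $f$, and let $v$ be a tangent vector to $T$ at $0$. Cover $C$ by charts $(z_\lambda,t)$ of the total space in which any section of zeros or poles is given by $z_\lambda=0$. Let $v_\lambda$ be the lift of $v$ with $v_\lambda(z_\lambda)=0$. The vector fields $\theta=v_\lambda-v_{\lambda'}$ form a cocycle representing the Kodaira--Spencer class of $v$ in $H^1(-K-P)$.

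The orders of $f$ and $\omega$ along the sections are constant, so
\[u_\lambda=v_\lambda(f)/f\qquad\text{and}\qquad \ell_\lambda=(\operatorname{Lie}_{v_\lambda}\omega)/\omega\]
are holomorphic. If $\theta=\tau\,\partial/\partial z$, then $\ell_\lambda-\ell_{\lambda'}=\tau w'/w+k\tau'$. Therefore
\[\theta\cdot\gamma\,\frac{df}{f}=(u_\lambda-u_{\lambda'})\gamma,\qquad
\theta\cdot\nabla\alpha=d(\theta\cdot\alpha)-\frac1k(\ell_\lambda-\ell_{\lambda'})\alpha .\]
Both cocycles are zero in $H^1(K)$, since $d\colon H^1(\OO_C)\to H^1(K)$ vanishes. As $T\to Z$ is smooth, $\gamma\,df/f$ and $\nabla\alpha$ are conormal to $Z$.

The stratum is the zero locus of a section of the universal Jacobian, so $Z$ has codimension at most $g$. In the holomorphic abelian case it has codimension $g-1$. In both cases the codimension is at most $\dim\nabla H^0(K)$, so this is the whole conormal space.
\end{proof}

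\begin{cor}\label{image}
We have $\dim Y\geq 2g-2$, and equality is possible only if $n=1$.
\end{cor}

\begin{proof}
As $m_i\neq0$, the differential $\nabla\alpha$ is regular at $p_i$ exactly when $\alpha$ vanishes there. The map $Z\to\MM_g$ therefore has rank
\[3g-3-\dim\nabla H^0(K-P)\geq 2g-2.\]
Suppose that $\dim Y=2g-2$ and $n\geq2$. Then $h^0(K-P)=g-1$ and $\nabla$ is injective on $H^0(K-P)$. The second fact shows that $Z$ is not holomorphic abelian. The first shows that the $p_i$ have the same canonical image. So $n=2$, and $p_1,p_2$ are exchanged by a hyperelliptic involution $\iota$. This then holds throughout $Z$.

Since $\dim Z\geq 2g-1$, some hyperelliptic curve has infinitely many points $p$ with $m_1p+m_2\,\iota p\sim kK$. This forces $m_1=m_2$. But then $M$ is $k$ times the effective canonical divisor $(g-1)(p_1+p_2)$. So $Z$ is holomorphic abelian, a contradiction.
\end{proof}

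\subsection{Factoring through a pencil}
Lemma \ref{conormal} and \eqref{nabla} give a relation between the logarithmic derivatives of two functions. The next lemma shows that such a relation is very restrictive.

\begin{lem}\label{plane}
Let $f,y$ be nonconstant rational functions on $C$. Suppose that $\alpha\,dy/y=\beta\,df/f$ for nonzero holomorphic $1$-forms $\alpha,\beta$. Then $\C(f,y)\neq\C(C)$.
\end{lem}

\begin{proof}
Suppose that $f$ and $y$ generate $\C(C)$, and spread out $f,y,\alpha,\beta$. We may assume that $(f_t,y_t)$ maps each fiber $C_t$ birationally onto a plane curve $\Phi_t=0$, where $\Phi_t$ is irreducible, has fixed degree, and depends regularly on $t$. Replace $T$ by $T\times\C^*$, where the second factor multiplies $f$ by a constant. The identity is preserved. Let $\rho$ be the map $t\mapsto[\Phi_t]$ to the projective space of plane curves.

Let $v$ be a tangent vector at any $t\in T$, and let $\tilde v$ be a local lift to the total space. The $1$-form
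\[\Psi(v)=\frac{\tilde v(y)}{y}\,\alpha-\frac{\tilde v(f)}{f}\,\beta\]
on $C_t$ does not depend on the lift, because the assumed identity makes this expression vanish for vertical vector fields. Choosing lifts tangent to the sections of zeros and poles of $f$ and $y$, we see that $\Psi(v)$ is holomorphic everywhere. Thus $\Psi$ is a linear map to the $g$-dimensional space $H^0(C_t,K)$.

Suppose that $\Psi(v)=0$. Near a general point of $C_t$ we can choose the lift with $\tilde v(f)=0$, and then $\tilde v(y)=0$ too. Differentiating $\Phi_t(f,y)=0$ shows that $\partial_v\Phi_t$ vanishes on the plane curve. It is therefore a scalar multiple of $\Phi_t$, and $d\rho(v)=0$. It follows that $\dim\rho(T)\leq g$.

The plane curve $\rho(t)$ determines its normalization $C_t$. Scaling $f$ leaves $C_t$ unchanged but moves $\rho(t)$ in a one-dimensional family, since an irreducible plane curve invariant under all scalings of one coordinate is a line. Hence $\dim Y\leq g-1$, contradicting Corollary \ref{image}.
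\end{proof}

\begin{lem}\label{rational}
Let $\pi\colon C\to C'$ have degree $d\geq 2$, and suppose that some fiber of $\pi$ is marked. Then $C'$ is rational.
\end{lem}

\begin{proof}
Suppose that $C'$ has genus $g'\geq1$, and let $b$ be the number of branch points. Riemann--Hurwitz gives $b\leq 2g-2-d(2g'-2)$. Such covers sweep out a locus in $\MM_g$ which is defined over $\Qbar$ and has dimension at most
\[3g'-3+b\leq 2g-2-(2d-3)(g'-1).\]
Corollary \ref{image} now gives $g'=1$, $b=2g-2$ and $n=1$. In particular the branching is simple. The marked fiber is supported at $p_1$, so $d=2$ and $\pi(p_1)$ is one of the branch points $b_1,\ldots,b_{2g-2}$, say $b_1$.

The ramification divisor is canonical, so pushing forward $kK\sim M$ gives
\[k(b_1+\cdots+b_{2g-2})\sim k(2g-2)b_1.\]
This is a proper closed condition on $\MM_{1,2g-2}$. Hence $\dim Y\leq 2g-3$, again contradicting Corollary \ref{image}.
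\end{proof}

\begin{lem}\label{factor}
Let $f$ be nonconstant, put $V=H^0(K-S(f))$, and let $0\neq\gamma\in V$. Then $f$ lies in a maximal proper subfield $\C(x)$ of $\C(C)$, where $x$ has only marked poles, such that $\gamma^k/\omega\in\C(x)$ and the space $W=H^0(K)\cap\C(x)\gamma$ satisfies
\[V\subseteq W,\qquad V\,\frac{df}{f}\subseteq\nabla W.\]
\end{lem}

\begin{proof}
Let $U=\{\alpha\in H^0(K):\nabla\alpha\in V\,df/f\}$. By Lemma \ref{conormal}, $\nabla U=V\,df/f\neq0$. If $\alpha\in U$ and $\nabla\alpha\neq0$, then Lemma \ref{plane} shows that $\alpha^k/\omega$ lies in a maximal proper subfield of $\C(C)$ containing $\C(f)$. There are finitely many such subfields, and membership in each is a closed condition on $\alpha$. So one of them, $\FF$, contains $\alpha^k/\omega$ for all $\alpha\in U$.

Given $0\neq\gamma'\in V$, choose $\alpha\in U$ with $\nabla\alpha=\gamma'\,df/f$, and put $y=\alpha^k/\omega$. Then
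\[k\,\frac{\gamma'}{\alpha}=\frac{dy/y}{df/f}\in\FF .\]
Hence $\alpha\in\FF\gamma'$ and $\gamma'^k/\omega\in\FF$. In particular $(\gamma+c\gamma')^k/\omega\in\FF$ for every $c\in\C$. Taking the coefficient of $c$ and dividing by $\gamma^k/\omega$, we get $\gamma'/\gamma\in\FF$. Thus $\gamma'$ and $\alpha$ both lie in $\FF\gamma$, which gives the two inclusions.

Finally, $y\in\FF$ is nonconstant and has only marked poles. So the map from $C$ to the curve with function field $\FF$ has a marked fiber. That curve is rational by Lemma \ref{rational}, and we choose its coordinate $x$ with the pole under this fiber.
\end{proof}

\subsection{The classification}
For any holomorphic $1$-form $\gamma$, the unmarked zeros and poles of $\gamma^k/\omega$ are zeros of $\gamma$. We now show that, up to powers and roots, there are almost no other such functions. Given $x$, we write $F_c=x^*(c)$ for its fiber over $c\in\PR^1$. We write $D^\circ$ for the part of a divisor $D$ supported at unmarked points.

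\begin{prop}\label{class}
Let $Z$ be non-hyperelliptic, let $f$ be nonconstant, and let $0\neq\gamma\in H^0(K-S(f))$. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] $h^0(K-S(f))=1$, and $\dv f$ is a rational multiple of $k\dv\gamma-M$.
\item[(ii)] $Z$ is even or exceptional, $H^0(A)=\langle1,x\rangle$ for a function $x$ with polar divisor $A$, and $f\in\C(x)$.

In the even case, each $F_c$ with $c\in\C$ contains no marked point and has a point of multiplicity one. In the exceptional case the same is true for $c\neq0$, while $F_0=kG+Q$ with $G=G^\circ$ reduced, and $\dv\gamma=G+F_c$ for some $c\in\PR^1$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $V$, $x$ and $W$ from Lemma \ref{factor}, and let $d=\deg x$. In this proof $A$ denotes the marked divisor $F_\infty$, and $G$ and $Q$ are defined below. In case (ii) they will agree with the divisors in the introduction.

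If $d=2$, then $\gamma^k/\omega\in\C(x)$ makes $M$ invariant under the hyperelliptic involution, so $Z$ is hyperelliptic. Hence $d\geq3$.

For $c\in\C$ let $S_c=S(x-c)$, the support of $F_c^\circ$. The only maximal proper subfield containing $\C(x-c)$ is $\C(x)$. Applying Lemma \ref{factor} to $x-c$, we find that if $H^0(K-S_c)\cap W\neq0$, then
\begin{equation}\label{star}
H^0(K-S_c)\subseteq W,\qquad H^0(K-S_c)\,\frac{dx}{x-c}\subseteq\nabla W .
\end{equation}
In particular $S_c\neq\emptyset$. Otherwise $H^0(K)=W$, and the canonical map, whose degree is at most two, would factor through $x$. So $A$ is the only marked fiber.

Let $\Delta$ be the largest divisor on $\PR^1$ with $x^*\Delta\leq\dv\gamma$. Put $e=\deg\Delta\geq 0$ and $G=\dv\gamma-x^*\Delta\geq0$. Then $W=H^0(\PR^1,\Delta)\gamma$, so there is a form $\gamma_0$ with
\[W=\{R(x)\gamma_0: R\in\C[x],\ \deg R\leq e\},\qquad \dv\gamma_0=eA+G .\]
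The function $y_0=\gamma_0^k/\omega$ lies in $\C(x)$ and has only marked poles, so it is a polynomial in $x$.

If $e=0$, then $V=W=\C\gamma$ and $\gamma\,df/f$ is a constant multiple of $\nabla\gamma$. Dividing by $\gamma$ and comparing residues gives (i). From now on assume $e\geq1$. Then \eqref{star} holds for every $c\in\C$, since $(x-c)\gamma_0\in H^0(K-S_c)\cap W$.

For general $c$, the divisor $S_c=F_c\sim A$ is disjoint from $\dv\gamma_0$. By \eqref{star}, $H^0(K-S_c)$ consists of the forms $(x-c)R\gamma_0$ with $\deg R\leq e-1$. Riemann--Roch gives
\begin{equation}\label{count}
h^0(K-A)=e,\qquad 2\leq h^0(A)=d-g+1+e .
\end{equation}
Also by \eqref{star}, $\nabla W$ contains $R\gamma_0\,dx$ whenever $\deg R\leq e-1$. On the other hand,
\[\nabla(R\gamma_0)=\Big(R'+\frac{R\,y_0'}{k\,y_0}\Big)\gamma_0\,dx,\]
and the coefficient is a polynomial only if $R$ vanishes at every root of $y_0$. So the polynomials of degree at most $e$ vanishing at these roots form a space of dimension at least $e$. Thus $y_0$ has at most one distinct root. After translating $x$ and scaling $\gamma_0$, we have $y_0=x^\nu$ with $\nu\geq0$, and
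\begin{equation}\label{M}
\omega=\gamma_0^k/x^\nu,\qquad M=(ke+\nu)A+kG-\nu F_0 .
\end{equation}
If $\nu=0$, then $k=1$ and $\omega=\gamma_0$ by primitivity. If $\nu>0$, then $kG^\circ=\nu F_0^\circ$, so $G\geq S_0\neq0$. There are three cases.

\emph{Case $e\geq2$.} We have $ed\leq2g-2$, so $d\leq g-1$. By \eqref{count},
\[(d-2)(g-1-d)=d(g+1-d)-(2g-2)\leq ed-(2g-2)\leq0 .\]
As $d\geq3$, this forces $d=g-1$, $e=2$ and $G=0$. Hence $\nu=0$, $k=1$, $M=2A$ and $h^0(A)=2$. So $Z$ is even.

\emph{Case $e=1$, $\nu=0$.} Here $W=\langle\omega,x\omega\rangle$, and $\nabla W=\C\,\omega\,dx$ is one-dimensional. So $V=\C\gamma$. The form $\gamma$ is not proportional to $\omega$, since $dx$ has a multiple pole and $df/f$ does not. Thus $\nabla\gamma$ spans $\nabla W$, and (i) follows as for $e=0$.

\emph{Case $e=1$, $\nu>0$.} By \eqref{count}, $d\geq g$, so $\deg G\leq g-2$. By \eqref{star}, $h^0(K-S_0)\leq2$, so $\deg S_0\geq g-2$. Hence $G=S_0$, $d=g$ and $h^0(A)=2$. As $G\neq0$, we have $g\geq3$. Now $F_0^\circ=(k/\nu)G$ with $G$ reduced, so $\nu$ divides $k$ and $\omega=(\gamma_0^{k/\nu}/x)^\nu$. Primitivity gives $\nu=1$. Thus $F_0=kG+Q$ with $Q$ effective and marked, and \eqref{M} becomes $M=(k+1)A-Q$. So $Z$ is exceptional. Since $\gamma\in W$, its divisor is $G+F_c$ for some $c\in\PR^1$.

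It remains to describe $F_c$ for $c\in\C$ in the first case, and for $c\in\C^*$ in the third. This fiber is disjoint from $M$, so it contains no marked point. It is also disjoint from $\dv\gamma_0$, so $H^0(K-S_c)$ is a proper subspace of $W$. Hence $\deg S_c\geq g-e=d-1>d/2$, and some point of $F_c$ has multiplicity one.
\end{proof}

\begin{cor}\label{indep}
If $Z$ is non-hyperelliptic, then linearly equivalent marked divisors are equal. In particular, if an effective marked divisor is canonical, then $Z$ is holomorphic abelian and the divisor is $M$.
\end{cor}

\begin{proof}
Suppose $f$ is nonconstant and $S(f)=\emptyset$. Then (i) fails because $g\geq2$. Alternative (ii) fails because $f$ would have a zero or pole along some $F_c$ with $c\in\C$, and every such fiber contains an unmarked point. This proves the first statement. If $D\sim K$ is effective and marked, it follows that $M=kD$, and $k=1$ by primitivity.
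\end{proof}

\section{General gap sequences}\label{gaps}

The tautological bundles form a group containing $K$. If $E$ is a divisor whose class is tautological, there are $N\geq 1$ and a rational function $f$ with $(\dv f)^\circ=NE^\circ$. We say that $f$ is \emph{attached} to $E$. If $E^\circ\neq0$, then $f$ is nonconstant and $S(f)$ is the support of $E^\circ$.

\subsection{Non-hyperelliptic case}

\begin{proof}[Proof of Theorem \ref{special}]
The bundles in (a) and (b) are special by Riemann--Roch. Those in (c) are special by \eqref{exc}.

Conversely, let $L$ be tautological and special. If every member of $|L|$ is marked, then $h^0(L)=1$ by Corollary \ref{indep}. So $\deg L\leq g-1$ and (a) holds. The same applies to $K-L$. We may therefore choose $E\in|L|$ and $E'\in|K-L|$ with $E^\circ$ and $E'^\circ$ both nonzero. Let $f$ and $f'$ be attached to them, and let $\gamma$ have divisor $E+E'$. Proposition \ref{class} applies to $(f,\gamma)$ and to $(f',\gamma)$.

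Suppose that (i) holds for one of these pairs. Then $E^\circ$ or $E'^\circ$ is proportional to $E^\circ+E'^\circ$, so the two have the same support $S$. Moreover $h^0(K-S)=1$, so $\deg S\geq g-1$. Since $\deg(E+E')=2g-2$, we get $E=E'=S$. Thus $L$ is a theta characteristic with $h^0(L)=1$.

Otherwise (ii) holds for both pairs. The pencil $|A|$ is determined by $M$, so $f$ and $f'$ lie in the same field $\C(x)$. Hence $E^\circ$ and $E'^\circ$ are nonzero combinations of the divisors $F_c^\circ$, $c\in\C$, with nonnegative rational coefficients. The coefficient of $F_c^\circ$ is an integer whenever $F_c^\circ$ has a point of multiplicity one.

If $Z$ is even, each of $E$ and $E'$ therefore contains a whole fiber, which has degree $g-1$. So $L\sim A$, which falls under (a), and $h^0(L)=2$.

If $Z$ is exceptional, then $G$ is reduced. So each of $E^\circ$ and $E'^\circ$ is a nonempty sum of copies of $G$ and of fibers over points of $\C^*$. We also know that $E+E'=G+F_c$ for some $c\in\PR^1$. The value $c=\infty$ is impossible, as it would give $E^\circ+E'^\circ=G$. If $c\in\C^*$, then $E$ is $G$ or $F_c\sim kG+Q$. If $c=0$, then $E=iG+Q'$ with $1\leq i\leq k$ and $0\leq Q'\leq Q$. In each case (c) holds.

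In this situation both $L$ and $K-L$ are classes of effective subdivisors of $F_0$. At least one of these subdivisors is proper, since their degrees add up to less than $2g$. A proper subdivisor has $h^0=1$, because $|A|$ is a pencil without base points.

We have shown that $\min(h^0(L),h^1(L))=1$, unless $Z$ is even, $L\sim A$ and $h^0(L)=2$. When $Z$ is even, $h^0(A)=h^1(A)$ is positive and even, so this last case does occur.
\end{proof}

\begin{cor}\label{semigroup}
At a general point of a non-hyperelliptic component $Z$, every effective marked divisor $D$ satisfies
\[h^0(D)=\max(1,\deg D-g+1)+\epsilon .\]
Here $\epsilon=0$ except in the following cases, where $\epsilon=1$:
\begin{enumerate}
\item $Z$ is holomorphic abelian, $D\leq M$ and $\deg D\geq g$;
\item $Z$ is even or exceptional, and $D=A$.
\end{enumerate}
\end{cor}

\begin{proof}
Only the finitely many $D$ of degree at most $2g-2$ are in question, so we may work at a very general point. For $\deg D\leq g-1$ the formula follows at once from Theorem \ref{special} and Corollary \ref{indep}.

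For $\deg D\geq g$ we have $\epsilon=h^1(D)\leq1$, with equality exactly in cases (a) and (c). Case (a) says that $D+D'\sim K$ for some effective marked $D'$. By Corollary \ref{indep}, this is (1). The only bundle of degree at least $g$ in (c) is $kG+Q\sim A$, which gives $D=A$.
\end{proof}

\subsection{Hyperelliptic case}
Let $Z$ be hyperelliptic, with involution $\iota$ and hyperelliptic class $H$. Recall that the special bundles on $C$ are the bundles $rH+B$, where $r\geq0$, the effective divisor $B$ contains no member of $|H|$, and $r+\deg B\leq g-1$. Such a bundle has $h^0=r+1$.

\begin{prop}\label{hyp}
At a very general point of a hyperelliptic component, the following hold.
\begin{enumerate}
\item If $f$ is nonconstant and $H^0(K-S(f))\neq0$, then $\dv f$ is invariant under $\iota$.
\item A special bundle $rH+B$ as above is tautological if and only if every point of $B$ is marked or is a Weierstrass point.
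\end{enumerate}
\end{prop}

\begin{proof}
Let $0\neq\gamma\in H^0(K-S(f))$. By Lemma \ref{conormal}, $k\,df/f=(\alpha/\gamma)\,dy/y$ for some holomorphic $\alpha$, where $y=\alpha^k/\omega$. The function $\alpha/\gamma$ is invariant under $\iota$. So is $\dv y$, and hence so is $dy/y$. Thus $df/f$ is invariant, and taking residues proves (1).

The class $H$ and the classes of the Weierstrass points are tautological, because each has a multiple equal to $K$. This gives one direction of (2). For the other, $B$ has tautological class, and we may assume $B^\circ\neq0$. Since $\deg B\leq g-1$, part (1) applies to a function attached to $B$. The set of marked points is invariant, so $B^\circ$ is invariant. As $B$ contains no member of $|H|$, every point of $B^\circ$ is fixed by $\iota$.
\end{proof}

\subsection{Ramification points}

\begin{proof}[Proof of Theorem \ref{simple}]
Suppose that $|L|$ has weight at least two at an unmarked point $q$. We must show that $\OO_C(q)$ is tautological.

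Let $b$ be the least nonnegative integer which is not a vanishing order of $|L|$ at $q$. Some nonzero section $s$ of $L$ vanishes at $q$ to order at least $b+2$. Otherwise all orders would lie in $\{0,\ldots,b-1,b+1\}$, and the weight would be at most one.

Since $h^0(L-bq)=h^0(L-(b+1)q)$, Riemann--Roch gives a rational section $s'$ of $K-L$ whose only pole is at $q$, of order exactly $b+1$. The $1$-form $\gamma=ss'$ is holomorphic, and it vanishes at $q$ and at all zeros of $s'$. Let $f$ be attached to $\dv s'$. Then $\gamma\in H^0(K-S(f))$, and $q$ is the only unmarked pole of $f$.

If $Z$ is hyperelliptic, Proposition \ref{hyp} gives $\iota q=q$, so $(2g-2)q\sim K$. Otherwise we apply Proposition \ref{class}. In case (i) the rational multiple is negative, as we see by looking at $q$. So $q$ is the only unmarked point of the canonical divisor $\dv\gamma$. In case (ii), every point in the fiber of $x$ through $q$ is a pole of $f$. So $q$ is the only unmarked point of this fiber, which is equivalent to $A$. In all cases a positive multiple of $q$ has tautological class, and hence so does $q$.
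\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conclusions define a constructible subset of $Z$, so it is enough to prove them at very general points.

For (1) and (2), apply Corollary \ref{semigroup} to $D=jp_i$. If $\epsilon=0$ for all $j$, the gaps are $1,\ldots,g$. If $Z$ is holomorphic abelian and $m_i\geq g$, then $\epsilon=1$ for $g\leq j\leq m_i$, which moves the gap $g$ to $m_i+1$. The only other change occurs when $Z$ is even or exceptional and $A$ is a multiple of $p_i$. In the even case $n=1$ and $A=(g-1)p_i$, and the gap $g-1$ moves to $g$. In the exceptional case $A=gp_i$, and the gap $g$ moves to $g+1$.

For (3) we may assume $g\geq3$, since all Weierstrass points in genus two have weight one. Let $q$ be an unmarked point of weight at least two. By Theorem \ref{simple}, the special bundle $\OO_C(q)$ is tautological, so it appears in Theorem \ref{special}. Case (a) is impossible because $q$ is unmarked and $2g-3>g-1$. Case (b) is impossible for reasons of degree. So $Z$ is exceptional and $i(g-2)+\deg Q'=1$, which means that $g=3$ and $q=G$.

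Finally, let $Z$ be exceptional of genus three. The point $G$ is unmarked by Corollary \ref{indep}, since $A+G\sim K$. Theorem \ref{special} gives $h^0(2G)=1$, so $1$ and $2$ are gaps at $G$. By \eqref{exc}, some holomorphic $1$-form vanishes at $G$ to order exactly $k+1$. The gaps at $G$ are therefore $\{1,2,k+2\}$, and the weight exceeds one exactly when $k=3$.
\end{proof}

\section{Examples}\label{examples}

\subsection{Exceptional components}
By \eqref{exc}, an exceptional component must lie in one of the following strata. In the first row, $a_1+\cdots+a_r=g$ with all $a_j>0$.

\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$k$ & $g$ & $\mu$\\ \hline
$1$ & $\geq3$ & $(2a_1,\ldots,2a_r,-2)$, $(2a_1,\ldots,2a_r,-1,-1)$\\
$2$ & $3$ & $(9,-1)$, $(6,3,-1)$, $(3,3,3,-1)$\\
$2$ & $4$ & $(12)$, $(9,3)$, $(6,6)$, $(6,3,3)$, $(3,3,3,3)$\\
$3$ & $3$ & $(12)$, $(8,4)$, $(4,4,4)$\\ \hline
\end{tabular}
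\end{center}

All of these occur, although our proofs do not need this. For $k=1$ there are two non-hyperelliptic components, of opposite spin parity \cite{Boi}. They are told apart by the parity of $h^0(A)$, and the one with $h^0(A)$ even is exceptional. For $k=2$ and $k=3$ we obtain the sporadic components of \cite[Theorems 1.1 and 1.2]{CM} and \cite[Theorem 1.1]{AA}. The proof of Proposition \ref{class} gives a single formula for a general differential in any of them, namely $\omega=\gamma_0^k/x$.

\subsection{Genus 3 and genus 4}
The table below gives some instances of Theorem \ref{main}, all for non-hyperelliptic components. The last column counts the unmarked Weierstrass points of weight one on a general curve.

\begin{center}
\begin{tabular}{|c|c|l|l|c|}
\hline
$g$ & $k$ & component & gaps at $p_1$ & weight one\\ \hline
$3$ & $1$ & $(4)$ & $1,2,5$ & $22$\\
 & $1$ & $(3,1)$ & $1,2,4$ & $23$\\
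 & $1$ & $(6,-2)$, exceptional & $1,2,4$ & $23$\\
 & $2$ & $(9,-1)$, exceptional & $1,2,4$ & $23$\\
 & $2$ & $(9,-1)$, not exceptional & $1,2,3$ & $24$\\
 & $3$ & $(12)$, exceptional & $1,2,4$ & $21$\\
 & $3$ & $(8,4)$, exceptional & $1,2,3$ & $22$\\ \hline
$4$ & $1$ & $(6)$, odd & $1,2,3,7$ & $57$\\
 & $1$ & $(6)$, even & $1,2,4,7$ & $56$\\
 & $1$ & $(5,1)$ & $1,2,3,6$ & $58$\\
 & $1$ & $(4,2)$, either parity & $1,2,3,5$ & $59$\\
 & $2$ & $(12)$, exceptional & $1,2,3,5$ & $59$\\ \hline
\end{tabular}
\end{center}

In an exceptional component of genus three, the general curve is a plane quartic and $|A|$ is the projection from the point $G$. The tangent line at $G$ cuts out $(k+1)G+Q$. So $G$ is an ordinary point for $k=1$, a flex for $k=2$, and a hyperflex for $k=3$. This hyperflex carries the remaining weight in the two rows with $k=3$.

\end{document}
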